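\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\Par}{\operatorname{par}}
\newcommand{\Sh}{\operatorname{box}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\renewcommand{\subset}{\subseteq}

\begin{document}

\title[A Bogolyubov--Ruzsa theorem for semialgebraic sets]{A Bogolyubov--Ruzsa theorem for semialgebraic sets via the Gauss map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if $A$ is a bounded semialgebraic set of bounded complexity, in any dimension, then $A+A+A+A+A$ contains a convex set of volume comparable to that of $A$. No assumption on the doubling is needed. We also prove the polynomial Bogolyubov--Ruzsa conjecture, with absolute exponents, for semialgebraic sets, for their discretisations, and for cut-and-project sets with semialgebraic windows. An analogue holds for dense subsets of varieties over finite fields of large characteristic.
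\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

By a theorem of Meyer \cite{Meyer}, complemented by Lagarias \cite{Lagarias}, a relatively dense subset of $\RR^d$ with a uniformly discrete difference set is covered by finitely many translates of a cut-and-project set. Konieczny \cite{Konieczny} derived a quantitative form of this fact from the following version of the Freiman--Ruzsa theorem.

\begin{theorem}[Bogolyubov--Ruzsa]\label{thm:BR}
Let $A$ be a finite, non-empty subset of a torsion-free abelian group with $\abs{A-A}\leq K\abs{A}$. Then $2A-2A$ contains a proper symmetric generalised arithmetic progression of rank $O_K(1)$, and $O_K(1)$ translates of this progression cover $A$.
\end{theorem}

That paper closes with the conjecture that the rank can be taken logarithmic, and the number of translates polynomial, in $K$. This is a form of the \emph{polynomial Bogolyubov--Ruzsa conjecture}. For arbitrary sets one has to allow convex progressions, as Lovett and Regev showed \cite{LovettRegev}. Quasi-polynomial bounds are due to Sanders \cite{Sanders}, with recent improvements by Fei \cite{Fei} and by Hosseini, Kelley and Lovett \cite{HKL}. The latter authors also show that their form of almost periodicity cannot give polynomial bounds with any fixed number of summands. If the structured set need not lie in a sumset of $A$, polynomial bounds are known in $\FF_2^n$ \cite{GGMT} and nearly polynomial ones in general \cite{Raghavan}.

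Here we settle the problem for sets described by polynomial inequalities. A set $A\subset\RR^e$ is \emph{semialgebraic of complexity at most $M$} if $e\leq M$ and $A$ is a Boolean combination of at most $M$ sets $\{f>0\}$, where $f$ is a polynomial of degree at most $M$. The coefficients are unrestricted, so $A$ may be curved and arbitrarily thin, at different scales in different directions. For such sets more is true than the conjecture predicts: the bound does not involve the doubling at all. We write $\lambda$ for Lebesgue measure and $kA$ for the $k$-fold sumset.

\begin{theorem}\label{thm:main}
For each $M$ there exists $c>0$ such that the following holds. If $A\subset\RR^e$ is a bounded semialgebraic set of complexity at most $M$ and $\lambda(A)>0$, then $5A$ contains a parallelepiped of volume at least $c\lambda(A)$.
\end{theorem}

Convex sets $A$ show that the order of magnitude is optimal, and thin annuli show that $5A$ cannot be replaced with $A$. The constant must depend on $M$, as one sees from a union of many tiny balls in general position. With fewer summands we obtain the following. Throughout, implied constants may depend on $M$, and on nothing else unless we say so.

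\begin{theorem}\label{thm:few}
Let $A$ be as in Theorem \ref{thm:main}, let $B=A$ or $B=-A$, and suppose that $\lambda(A+B)\leq K\lambda(A)$ with $K\geq2$. Then
\begin{enumerate}
\item $A+B$ contains a parallelepiped of volume $\gg \lambda(A)/(K\log^{2e}K)$;
\item $2A+2B$ contains a parallelepiped of volume $\gg\lambda(A)/\log^{2e}K$.
\end{enumerate}
\end{theorem}

The content of these results is that the number of summands and the power of $K$ are independent of the dimension and of the degrees. Polynomial bounds of Bogolyubov type are known for sets of bounded VC-dimension \cite{AFZ,Sisask}, but their exponents grow with the VC-dimension. Similarly, convexification by the Shapley--Folkman lemma takes a number of summands which grows with $e$. The question whether a dimension-free number of additions creates convexity goes back, for Gaussian measure, to Talagrand \cite{Talagrand}.

For quasicrystals we obtain a polynomial form of Meyer's theorem with a convex window. Fix a lattice $\Gamma\subset\RR^d\times\RR^e$ which projects injectively to $\RR^d$ and densely to $\RR^e$. Let $\Lambda(W)\subset\RR^d$ be the cut-and-project set with window $W\subset\RR^e$, and let $D$ denote uniform density (see Section \ref{sec:Quasi}).

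\begin{corollary}\label{cor:Meyer}
Let $A=\Lambda(W)$, where $W$ is a non-empty, open, bounded semialgebraic set of complexity at most $M$.
\begin{enumerate}
\item There is an open parallelepiped $P$ with $\Lambda(P)\subset5A$ and $D(\Lambda(P))\gg D(A)$.
\item If $D(A-A)\leq KD(A)$, then $e\leq\log_2K$, and there are a symmetric open parallelepiped $Q$ and a set $F$ with $\Lambda(Q)\subset2A-2A$, $A\subset F+\Lambda(Q)$ and $\abs{F}\ll K^5$.
\end{enumerate}
\end{corollary}

Corollary \ref{cor:Z} gives the corresponding polynomial version of Theorem \ref{thm:BR} for the lattice points near a semialgebraic set. Theorem \ref{thm:Fq} treats dense subsets of varieties over finite fields, including varieties in non-commutative groups.

The proof starts from a classical observation of projective geometry: if the join of two varieties has smaller dimension than expected, then its Gauss map has large fibres, and these fibres are linear (see \cite{Zak,CC}). We apply an affine form of this observation to a space of truncated power series, as in the work of Greenberg \cite{Greenberg}. There, orders of magnitude of volumes become codimensions, and submodules become parallelepipeds. A second step uses one parallelepiped to absorb the curvature of a further summand. Our use of quantifier elimination is in the spirit of the work of Katz and Rogers on semialgebraic Kakeya sets \cite{KatzRogers}.

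We do not prove the polynomial Bogolyubov--Ruzsa conjecture for arbitrary sets, and our argument gives no explicit dependence on $M$. We also do not know whether $5A$ can be replaced with $2A$ in Theorem \ref{thm:main}.

\section{Additive combinatorics}\label{sec:Additive}

\subsection{Basic definitions}
A \emph{parallelepiped} is the image of $[-1,1]^e$ under an invertible affine map. For a bounded set $S\subset\RR^e$ we let $\Par(S)$ be the supremum of the volumes of the parallelepipeds contained in $S$. A \emph{symmetric generalised arithmetic progression} (GAP) of rank $r$ is a set $\{n_1a_1+\dots+n_ra_r : n_i\in\ZZ,\ \abs{n_i}\leq l_i\}$. It is \emph{proper} if the listed sums are distinct.

We use the Pl\"unnecke--Ruzsa inequality, see \cite{Petridis} or \cite[Ch.\ 6]{TaoVu}.

\begin{theorem}\label{thm:Pl}
If $A,B$ are finite, non-empty subsets of an abelian group and $\abs{A+B}\leq K\abs{A}$, then $\abs{kB-lB}\leq K^{k+l}\abs{A}$ for all $k,l\geq0$.
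\end{theorem}

\subsection{Continuous variants}
Passing to fine grids, one obtains the same inequality for the volumes of compact sets $A,B\subset\RR^e$ with $\lambda(A)>0$. It then holds for bounded semialgebraic sets too, since these sets and their sumsets differ from their closures by null sets. We will combine it with the following normalisation.

\begin{lemma}\label{lem:normal}
Let $A\subset\RR^e$ be a bounded, path-connected semialgebraic set with $\lambda(A)>0$. After applying an invertible affine map, we have $A\subset[-2,2]^e$ and $\lambda(eA)\geq1$.
\end{lemma}
\begin{proof}
Translate so that $0\in A$. Choose $v_1,\dots,v_e\in A$ for which $\abs{\det(v_1,\dots,v_e)}$ is at least half of its supremum, and map them to the standard basis. Cramer's rule gives $A\subset[-2,2]^e$. Let $\gamma_i\colon[0,1]\to A$ be a path from $0$ to $v_i$. The map $x\mapsto\sum_i\gamma_i(x_i)$ induces a self-map of $\RR^e/\ZZ^e$ which is homotopic to the identity, and hence surjective. Thus $eA+\ZZ^e=\RR^e$, and so $\lambda(eA)\geq1$.
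\end{proof}

\section{Semialgebraic sets}\label{sec:Semi}

\subsection{Basic facts}
We refer to \cite{BCR,Dries} for the following. A set defined by a fixed first-order formula from semialgebraic sets of complexity at most $M$ is semialgebraic of complexity $O(1)$. This applies in particular to sumsets and affine images. A set of complexity at most $M$ has $O(1)$ connected components, which are path-connected and have complexity $O(1)$. From a semialgebraic family of non-empty sets one can choose points semialgebraically (\emph{definable choice}). A semialgebraic function on an open set satisfies a non-trivial polynomial equation, and is continuous outside the zero set of a non-zero polynomial.

We call a set \emph{$M$-tame} if it has complexity at most $M$ and lies in $[-M,M]^e$.

\subsection{Sheared boxes}
The volume of a set is not a semialgebraic function of the coefficients defining it, so we introduce a class of sets for which it is. A \emph{sheared box} is the image of a semialgebraic map $\phi\colon(0,1)^e\to\RR^e$ of the form
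\begin{equation}\label{eq:box}
\phi_i(u)=w_iu_i+f_i(u_1,\dots,u_{i-1}),\qquad w_i>0\quad(1\leq i\leq e).
\end{equation}
The functions $f_i$ need not be continuous. By Fubini's theorem the volume is $w_1\cdots w_e$, which is also the Jacobian determinant of $\phi$ wherever $\phi$ is differentiable. The complexity of a sheared box means the complexity of the graph of $\phi$.

\begin{lemma}\label{lem:box}
Let $0<\delta\leq1/2$. Each $M$-tame set $S\subset\RR^e$ with $\lambda(S)\geq\delta$ contains a sheared box of complexity $O(1)$ and volume $\gg\lambda(S)/\log^e(1/\delta)$.
\end{lemma}
\begin{proof}
For $e=1$ take the interior of the longest component. Let $e>1$. The fibre of $S$ over $x\in\RR^{e-1}$ has $O(1)$ components; let $m(x)\leq2M$ be the largest of their lengths. Then $\int m\gg\lambda(S)$, and for a small constant $c>0$ the points with $m(x)<c\delta$ contribute at most half of this integral. Splitting the remaining range dyadically, we find $w_e$ such that the set $S'=\{m\geq w_e\}$ satisfies
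\[
w_e\lambda(S')\gg\lambda(S)/\log(1/\delta).
\]
The set $S'$ is $O(1)$-tame and $\lambda(S')\gg\delta^2$. By induction it contains a sheared box of complexity $O(1)$ and volume $\gg\lambda(S')/\log^{e-1}(1/\delta)$, parametrised by a map $\phi'$. Let $f_e(u')$ be the left endpoint of the first component of length at least $w_e$ in the fibre of $S$ over $\phi'(u')$. This extends $\phi'$ to the required map.
\end{proof}

\subsection{One-parameter families}
We need a standard form of Puiseux's theorem with parameters.

\begin{lemma}\label{lem:Puiseux}
Let $f\colon(0,1)^m\times(0,1)\to\RR^n$ be bounded and semialgebraic. Then there are an open cube $U\subset(0,1)^m$, an integer $r\geq1$ and $t_0>0$ such that the map $(u,t)\mapsto f(u,t^r)$ on $U\times(0,t_0)$ extends analytically to $U\times(-t_0,t_0)$.
\end{lemma}
\begin{proof}
Treating one coordinate at a time, we may assume that $n=1$. There are a polynomial $Q(u,\delta,y)$ and a non-zero polynomial $\Delta(u,\delta)$, divisible by the leading coefficient and the discriminant of $Q$ in $y$, such that outside $\{\Delta=0\}$ the function $f$ is continuous and is a root of $Q$. Write $\Delta=\delta^j\Delta_1$ with $\Delta_1(\cdot,0)\not\equiv0$, and choose $u_0\in(0,1)^m$ with $\Delta_1(u_0,0)\neq0$.

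Over a small complex polydisc about $(u_0,0)$ with $\{\delta=0\}$ removed, the roots of $Q$ form a finite covering. It becomes trivial after a substitution $\delta=t^r$, and the roots become holomorphic functions with at most a pole along $t=0$. By continuity, $f(u,t^r)$ equals one of them for real $u$ near $u_0$ and small $t>0$. Since $f$ is bounded, this root has no pole.
\end{proof}

\section{Proof of the main theorem}\label{sec:Proof}

We begin with the geometric input. Apart from the operator $\tau$, it is classical: it combines Terracini's lemma with the flatness of the fibres of the Gauss map \cite{CK,Zak}. We include the proof.

\begin{proposition}\label{prop:flat}
Let $V$ be a finite-dimensional real vector space and let $\tau\colon V\to V$ be linear. Let $\phi\colon U\to V$ and $\psi\colon U'\to V$ be smooth maps on non-empty open subsets of Euclidean spaces, and put $\Phi(u,v)=\phi(u)+\psi(v)$. Suppose that $d\phi$, $d\psi$, $d\Phi$ have constant ranks $a$, $b$, $s$, and that the image of $d\Phi$ is $\tau$-invariant at every point.

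Then there are $z\in V$, a $\tau$-invariant subspace $H\subset V$ with $\dim H\geq a+b-s$, and a smooth map $g$ from a neighbourhood of $0$ in $H$ to $U\times U'$, such that $\Phi(g(h))=z+h$.
\end{proposition}
\begin{proof}
By the constant rank theorem, $\Phi$ restricts to a submersion from some open set onto a submanifold $S\subset V$. Let $T_z\subset V$ be the tangent space at $z\in S$, and write $D_\xi$ for the directional derivative. The second fundamental form
\[
\II\colon T_z\times T_z\to V/T_z,\qquad \II(\xi,\eta)=D_\xi\eta \bmod T_z,
\]
is symmetric. Let $E_z=\{w\in T_z:\II(w,T_z)=0\}$ be its kernel.

If $z=\Phi(u,v)$ then $T_z=\fa+\fb$, where $\fa$ and $\fb$ are the images of $d\phi(u)$ and $d\psi(v)$. Since the mixed derivatives $\partial_{u_i}\partial_{v_j}\Phi$ vanish, $\II(\fa,\fb)=0$. Hence $\fa\cap\fb\subset E_z$, and $\dim E_z\geq a+b-s$. If $\eta$ is a tangent vector field then so is $\tau\eta$, and $\II(\xi,\tau\eta)=\tau\II(\xi,\eta)$. Hence $E_z$ is $\tau$-invariant.

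Shrink $S$ so that $\dim E_z$ is constant. As $E_z$ is the kernel of the derivative of the Gauss map $z\mapsto T_z$, the fibres of this map are submanifolds with tangent spaces $E_z$. Let $\xi,\eta$ be sections of $E$ and let $\zeta$ be any tangent field. Then $D_\xi\eta$ is tangent, and
\[
D_\zeta D_\xi\eta=D_\xi D_\zeta\eta+D_{[\zeta,\xi]}\eta .
\]
The fields $D_\zeta\eta$ and $D_{[\zeta,\xi]}\eta$ are tangent because $\eta\in E$, and then $D_\xi D_\zeta\eta$ is tangent because $\xi\in E$. Thus $D_\xi\eta\in E$. This says that the fibres of the Gauss map have zero second fundamental form, so they are locally affine subspaces. Take any $z\in S$, put $H=E_z$, and obtain $g$ from a local section of $\Phi$.
\end{proof}

The main work is in the next two inequalities.

\begin{proposition}\label{prop:key}
Let $X,Y$ be $M$-tame sheared boxes and let $P$ be a parallelepiped, all in $\RR^e$. Then
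\begin{align}
\Par(X+Y)\,\lambda(X+Y)&\gg\lambda(X)\lambda(Y),\label{eq:key1}\\
\Par(X+P)^2&\gg\lambda(X)\lambda(P).\label{eq:key2}
\end{align}
\end{proposition}

\begin{proof}[Proof of \eqref{eq:key1}]
Let $M'=O(1)$ be the complexity bound which Lemma \ref{lem:box} provides for the sets $X+Y$. Let $\Sh(X+Y)\leq\lambda(X+Y)$ be the supremum of the volumes of the sheared boxes of complexity at most $M'$ in $X+Y$. It suffices to bound from below the ratio
\begin{equation}\label{eq:ratio}
\frac{\Par(X+Y)\,\Sh(X+Y)}{\lambda(X)\lambda(Y)}.
\end{equation}
The $M$-tame sheared boxes form a semialgebraic family, parametrised by the coefficients of the polynomials defining \eqref{eq:box}, and \eqref{eq:ratio} is a semialgebraic function of these parameters.

Suppose that its infimum is $0$. By definable choice there is a semialgebraic family of pairs, indexed by $\delta\in(0,1)$, for which the ratio is less than $\delta$. Apply Lemma \ref{lem:Puiseux} and substitute $\delta=t^r$. We obtain sheared boxes $X_t,Y_t$ for which the ratio is less than $t^r$, and whose parametrisations $\phi(u,t)$, $\psi(v,t)$ are analytic for $u\in U$, $v\in U'$ and $\abs{t}<t_0$. Here $U,U'$ are open cubes. In the rest of this proof $t>0$ is small, and implied constants may depend on the family but not on $t$.

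The determinants $\det\partial_u\phi=\lambda(X_t)$ and $\det\partial_v\psi=\lambda(Y_t)$ are non-zero analytic functions of $t$ alone. Let $\alpha,\beta$ be their orders of vanishing at $0$. Put $\Phi=\phi+\psi$, and let $t^\sigma$ be the largest power of $t$ which divides all maximal minors of the $e\times2e$ matrix $(\partial_u\phi,\partial_v\psi)$. Note that $\sigma\leq\min(\alpha,\beta)$. Shrinking $U$, $U'$ and $t_0$, we may assume that each derivative of $\Phi$ is bounded, and that one of the minors equals $t^\sigma$ times a function bounded away from $0$. We call the $e$ variables of this minor \emph{active}.

\medskip
\textbf{Claim 1.} \textit{We have $\Sh(X_t+Y_t)\gg t^\sigma/\log^e(1/t)$.}

Fix the inactive variables. Then $\Phi(\cdot,t)$ maps a fixed cube into $X_t+Y_t$, with Jacobian $\gg t^\sigma$ in absolute value. Its fibres are discrete and have bounded complexity, so they have bounded cardinality. The area formula gives $\lambda(X_t+Y_t)\gg t^\sigma$, and the claim follows from Lemma \ref{lem:box}.

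\medskip
Put $N=2(\alpha+\beta)+1$ and $R=\RR[t]/(t^N)$. We identify elements of $R$ with polynomials of degree less than $N$. On the open set $\widetilde U=\{\mathbf u\in R^e:\mathbf u(0)\in U\}$ define a smooth map $\widetilde\phi$, with values in $R^e$, by
\[
\widetilde\phi(\mathbf u)=\phi(\mathbf u(t),t)\bmod t^N .
\]
Define $\widetilde U'$, $\widetilde\psi$ and $\widetilde\Phi=\widetilde\phi+\widetilde\psi$ in the same way.

\medskip
\textbf{Claim 2.} \textit{There are $\mathbf z\in R^e$, $\rho>0$, a polynomial $e\times e$ matrix $L(t)$ with $\abs{\det L(t)}\gg t^{\alpha+\beta-\sigma}$, and a continuous map $y\mapsto(\mathbf u_y,\mathbf v_y)$ from $[-\rho,\rho]^e$ to $\widetilde U\times\widetilde U'$, such that}
\begin{equation}\label{eq:formal}
\widetilde\Phi(\mathbf u_y,\mathbf v_y)\equiv\mathbf z+Ly \pmod{t^N}.
\end{equation}

The derivative of $\widetilde\phi$ at $\mathbf u$ is multiplication by the matrix $\partial_u\phi(\mathbf u(t),t)$ modulo $t^N$, and similarly for $\widetilde\psi$ and $\widetilde\Phi$. The images of these three derivatives are therefore $R$-submodules of $R^e$. By the Smith normal form over $\RR[[t]]$, their real codimensions are $\alpha$, $\beta$ and $\sigma$ at every point.

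Apply Proposition \ref{prop:flat} with $V=R^e$, taking for $\tau$ multiplication by $t$. We obtain a point $\mathbf z$, a submodule $H$ of codimension $\kappa\leq\alpha+\beta-\sigma$, and a map $g$. The preimage of $H$ in $\RR[t]^e$ is a free submodule of codimension $\kappa$ which contains $t^N\RR[t]^e$. It is therefore the image of a polynomial matrix $L$ whose determinant is a non-zero multiple of $t^\kappa$. For small $\rho$ we may put $(\mathbf u_y,\mathbf v_y)=g(Ly\bmod t^N)$, which proves the claim.

\medskip
\textbf{Claim 3.} \textit{For small $t$, the set $X_t+Y_t$ contains $\mathbf z(t)+L(t)[-\rho,\rho]^e$.}

For small $t$ the points $(\mathbf u_y(t),\mathbf v_y(t))$ stay in a fixed compact subset of $U\times U'$. By \eqref{eq:formal} and Taylor's theorem,
\[
\Phi(\mathbf u_y(t),\mathbf v_y(t),t)=\mathbf z(t)+L(t)y+O(t^N)
\]
uniformly in $y$. We remove the error by adjusting the active variables. The derivative of $\Phi$ in these variables has an inverse of norm $O(t^{-\sigma})$, and the second derivatives are bounded. By the contraction mapping proof of the inverse function theorem, the image of a ball of radius $ct^\sigma$, with $c>0$ a small constant, contains a ball of radius $\gg t^{2\sigma}$ about the image of its centre. Since $N>2\sigma$, the claim follows.

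\medskip
By the three claims, the ratio \eqref{eq:ratio} for $X_t,Y_t$ is $\gg1/\log^e(1/t)$. This is impossible, as the ratio is less than $t^r$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:key2}]
Suppose that the inequality fails. As before, there is a semialgebraic family of pairs $(X,P)$ along which $\Par(X+P)^2/(\lambda(X)\lambda(P))$ tends to $0$. This ratio is unchanged if we translate $P$ or apply an invertible linear map to both sets. Writing $P=L[-1,1]^e$ and applying $\e L^{-1}$ with $\e=1/(1+\|L^{-1}\|)$, we may assume that $P=[-\e,\e]^e$. The set $X$ is now the image of a bounded semialgebraic map $\phi$ whose Jacobian determinant has absolute value $\lambda(X)$.

By Lemma \ref{lem:Puiseux} we obtain a family $(X_t,P_t)$ such that $\phi(u,t)$ is analytic on $U\times(-t_0,t_0)$, and $\lambda(X_t)\asymp t^\alpha$ and $\e\asymp t^N$ for some integers $\alpha,N\geq0$. Implied constants may again depend on the family.

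\medskip
\textbf{Claim 4.} \textit{After a local analytic change of the variable $u$, depending analytically on $t$, the map $\phi$ is defined near $(0,0)$, and there are integers $0\leq k_1\leq\dots\leq k_e$ with sum $\alpha$ such that $t^{k_i}$ divides $\partial_{u_i}\phi$ for each $i$.}

We argue by induction on $j$, allowing permutations of the components of $\phi$. Suppose that $k_1\leq\dots\leq k_{j-1}$ have been found such that, for each $i<j$,
\begin{equation}\label{eq:adapted}
\phi_i=t^{k_i}u_i+f_i(u_1,\dots,u_{i-1},t),\qquad t^{k_i}\mid\partial_{u_l}\phi\quad\text{for all }l\geq i .
\end{equation}
Let $t^{k_j}$ be the largest power of $t$ dividing $\partial_{u_l}\phi$ for all $l\geq j$. It exists because the Jacobian is non-zero, and $k_j\geq k_{j-1}$ if $j>1$. The first $j-1$ components of these derivatives vanish. Hence, after permuting $u_j,\dots,u_e$, permuting $\phi_j,\dots,\phi_e$ and translating $u$, we may assume that $t^{-k_j}\partial_{u_j}\phi_j$ is non-zero at $(0,0)$. The function
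\[
u_j'=t^{-k_j}\bigl(\phi_j(u,t)-\phi_j(u_1,\dots,u_{j-1},0,\dots,0,t)\bigr)
\]
is then analytic near $(0,0)$, and can replace $u_j$ as a coordinate. In the new coordinates the $l$-th partial derivative is a combination of $\partial_{u_l}$ and $\partial_{u_j}$ with analytic coefficients. So \eqref{eq:adapted} now holds for all $i\leq j$.

At the end the Jacobian matrix is triangular, with determinant $t^{k_1+\dots+k_e}$. Our changes of variable multiply the determinant by non-vanishing analytic functions, so $\sum_ik_i=\alpha$.

\medskip
\textbf{Claim 5.} \textit{For a small constant $\rho>0$ and all small $t$, the set $X_t+P_t$ contains}
\begin{equation}\label{eq:para}
\Bigl\{\phi(0,t)+\sum_{i=1}^ey_i\,t^{(N-k_i)/2}\,\partial_{u_i}\phi(0,t):\ y\in[-\rho,\rho]^e\Bigr\}.
\end{equation}

Given $y$, put $u_i=y_it^{(N-k_i)/2}$ if $k_i<N$, and $u_i=0$ otherwise. The terms of \eqref{eq:para} with $k_i\geq N$ are $O(\rho t^{(N+k_i)/2})=O(\rho t^N)$. For $i\leq j$ we have $\partial_{u_i}\partial_{u_j}\phi=O(t^{k_j})$ near the origin, and so
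\[
u_iu_j\,\partial_{u_i}\partial_{u_j}\phi=O\bigl(\rho^2t^{N+(k_j-k_i)/2}\bigr)=O(\rho^2t^N).
\]
By Taylor's theorem, the point of \eqref{eq:para} corresponding to $y$ differs from $\phi(u,t)\in X_t$ by $O(\rho t^N)$. For small $\rho$ this difference lies in $P_t$, which proves the claim.

\medskip
The parallelepiped \eqref{eq:para} has volume $\asymp t^{(eN+\alpha)/2}\asymp(\lambda(X_t)\lambda(P_t))^{1/2}$. This contradicts the choice of the family.
\end{proof}

Let $S,S'$ be $O(1)$-tame sets of volume at least $\delta$, where $0<\delta\leq1/2$, and put $\ell=\log(1/\delta)$. Applying Proposition \ref{prop:key} to the sheared boxes given by Lemma \ref{lem:box}, we obtain
\begin{align}
\Par(S+S')&\gg\ell^{-2e}\,\lambda(S)\lambda(S')/\lambda(S+S'),\label{eq:A}\\
\Par(S+S')^2&\gg\ell^{-e}\,\lambda(S)\Par(S').\label{eq:B}
\end{align}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:few}]
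Replacing $A$ with its largest connected component changes $\lambda(A)$ and $K$ by bounded factors, and leaves the complexity bounded. By Lemma \ref{lem:normal} we may then assume that $A\subset[-2,2]^e$ and $\lambda(eA)\geq1$. Put $\delta=\lambda(A)/(2\cdot4^e)$ and $\ell=\log(1/\delta)$. All sumsets below are $O(1)$-tame and have volume at least $\delta$.

In the setting of Theorem \ref{thm:few}, the Pl\"unnecke--Ruzsa inequality gives $1\leq\lambda(eB)\leq K^e\lambda(A)$, so $\ell\ll\log K$. By \eqref{eq:A},
\[
\Par(A+B)\gg\ell^{-2e}\lambda(A)^2/\lambda(A+B),
\]
which gives the first assertion. Inserting this bound into \eqref{eq:B} with $S=S'=A+B$, we get $\Par(2A+2B)^2\gg\ell^{-3e}\lambda(A)^2$, which gives the second.

For Theorem \ref{thm:main}, put $K'=\lambda(3A)/\lambda(2A)$. By \eqref{eq:B} and \eqref{eq:A},
\[
\Par(5A)^2\gg\ell^{-e}\lambda(3A)\Par(2A)\gg\ell^{-3e}K'\lambda(A)^2 .
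\]
We are done if $K'\geq\ell^{3e}$. Otherwise, the Pl\"unnecke--Ruzsa inequality for the pair $(2A,A)$ gives $1\leq\lambda(eA)\leq\ell^{3e^2}\lambda(2A)$. Since $\lambda(4A)\ll1$, inequality \eqref{eq:A} with $S=S'=2A$ yields
\[
\Par(5A)\geq\Par(4A)\gg\ell^{-2e-6e^2}\gg\delta\gg\lambda(A).\qedhere
\]
\end{proof}

\section{Quasicrystals and lattice points}\label{sec:Quasi}

\subsection{Cut-and-project sets}
Let $\Gamma$ be as in the introduction, and write its elements as $(x,x^*)$. For $W\subset\RR^e$ put $\Lambda(W)=\{x:(x,x^*)\in\Gamma,\ x^*\in W\}$. If $W$ is bounded and its boundary is null, then $\Lambda(W)$ has uniform density $D(\Lambda(W))=\lambda(W)/\operatorname{covol}(\Gamma)$, see \cite[Ch.\ 7]{BaakeGrimm}. For open $W,W'$ we have
\begin{equation}\label{eq:windows}
\Lambda(W)\pm\Lambda(W')=\Lambda(W\pm W').
\end{equation}
Indeed, if $x^*\in W+W'$ then the non-empty open set $W\cap(x^*-W')$ contains some $y^*$.

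\begin{proof}[Proof of Corollary \ref{cor:Meyer}]
The first assertion follows from Theorem \ref{thm:main} and \eqref{eq:windows}. In the second we have $\lambda(W-W)\leq K\lambda(W)$, so $2^e\leq K$ by the Brunn--Minkowski inequality. Theorem \ref{thm:few} provides an open parallelepiped $P\subset W-W$ with $\lambda(P)\gg K^{-2}\lambda(W)$. Put $Q=P-P$, so that $\Lambda(Q)\subset2A-2A$.

Let $F\subset A$ be maximal such that the sets $x^*+P$, $x\in F$, are disjoint. They lie in $2W-W$, so $\abs{F}\leq K^3\lambda(W)/\lambda(P)\ll K^5$. By maximality, for each $a\in A$ there is $x\in F$ with $a^*-x^*\in Q$. Hence $A\subset F+\Lambda(Q)$.
\end{proof}

\subsection{Finite sets}
In the next statement the set $X$ may have any dimension.

\begin{corollary}\label{cor:Z}
Let $X\subset\RR^e$ be a non-empty, bounded semialgebraic set of complexity at most $M$, and let $A=\ZZ^e\cap(X+[-1,1]^e)$.
\begin{enumerate}
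\item The set $5A-5A$ contains a proper symmetric GAP of rank at most $e$ and cardinality $\gg\abs{A}$.
\item If $\abs{A-A}\leq K\abs{A}$ with $K\geq2$, then $2A-2A$ contains a proper symmetric GAP $Q$ of rank at most $e$ with $\abs{Q}\gg\abs{A}/(K\log^{2e}K)$, and $O(K^7)$ translates of $Q$ cover $A$.
\end{enumerate}
\end{corollary}
\begin{proof}
Put $W=X+[-\frac1{10},\frac1{10}]^e$. Then $\lambda(W)\gg\abs{A}$ and $\lambda(W-W)\ll\abs{A-A}$. We first note that
\[
\ZZ^e\cap(kW-kW)\subset kA-kA\qquad(1\leq k\leq5).
\]
Indeed, a point of the left-hand side is within $1$, in each coordinate, of a signed sum of $2k$ points of $X$. For a real number $y$, the integers within $1$ of $y$ form an interval with elements strictly on both sides of $y$. The sum of these intervals for $y_1,\dots,y_{2k}$ has elements strictly on both sides of $\sum y_i$, so it contains every integer within $1$ of $\sum y_i$.

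For any parallelepiped $P$, some translate of $P$ contains at least $\lambda(P)$ lattice points, and hence so does the symmetric convex body $P-P$. By the discrete John theorem \cite[Lem.\ 3.36]{TaoVu}, the set $\ZZ^e\cap(P-P)$ contains a proper symmetric GAP $Q$ of rank at most $e$ with $\abs{Q}\gg\lambda(P)$. Taking $P\subset5W$ from Theorem \ref{thm:main}, or $P\subset W-W$ from Theorem \ref{thm:few}, gives the two progressions.

For the covering, let $Q'$ be obtained from $Q$ by halving the side lengths and rounding down. Then $\abs{Q'}\gg\abs{Q}$ and $Q'-Q'\subset Q$. A maximal set $F\subset A$ with disjoint translates $x+Q'$ satisfies $A\subset F+Q$ and $\abs{F}\leq\abs{3A-2A}/\abs{Q'}\ll K^7$.
\end{proof}

\section{Finite fields}\label{sec:Fq}

Over finite fields the idea of Proposition \ref{prop:flat} can be used directly. For vector groups the geometric statement behind the next theorem is the classical one mentioned in the introduction. For non-commutative groups we use the left and right Gauss maps together. Tangent spaces were used to obtain linear bounds over large fields, in a different problem, by Cohen and Moshkovitz \cite{CM}.

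\begin{theorem}\label{thm:Fq}
For each $M$ there exists $C$ such that the following holds for every field $\FF_q$ of characteristic greater than $C$. Let $G\subset\mathrm{GL}_M$ be a connected algebraic group of dimension $n$, and let $X,Y\subset G$ be geometrically irreducible subvarieties of dimensions $a,b$, each of the three being defined over $\FF_q$ by at most $M$ equations of degree at most $M$. Let $A\subset X(\FF_q)$ and $B\subset Y(\FF_q)$ be arbitrary sets with $\abs{A}\abs{B}=\alpha q^{a+b}$, where $\alpha\geq C/q$.

Then there are a subgroup $H\leq G(\FF_q)$ and an element $z\in G(\FF_q)$ such that
\[
\abs{AB\cap Hz}\gg\alpha\abs{H},\qquad [G(\FF_q):H]\ll q^{2(n-a)+2(n-b)}.
\]
If $G$ is commutative, then moreover $\abs{H}\gg\abs{A}\abs{B}/\abs{AB}$.
\end{theorem}

In particular, let $G$ be a vector group, let $A=B$ and suppose that $\abs{2A}\leq K\abs{A}$. Then $\abs{H}\gg\abs{A}/K$, and by Bogolyubov's lemma $4A-4A$ contains a subspace of $H$ of codimension $O(\alpha^{-2})$ over the prime field.

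\begin{proof}
We first work over $\CC$. Let $\fg$ be the Lie algebra of $G$, and identify all tangent spaces of $G$ with $\fg$ by right translation. Let $S$ be the smooth locus of the closure of $XY$, let $s=\dim S$, and let $T_z\subset\fg$ be its tangent space at $z$. Consider the smooth irreducible $n$-dimensional variety
\[
\mathcal L=\{(z,\gamma)\in S\times\fg^*:\gamma(T_z)=0\}
\]
and the map $\mu(z,\gamma)=(\gamma,\gamma\circ\operatorname{Ad}_z)$ on it. Let $h$ be the dimension of a general fibre of $\mu$.

\medskip
\textbf{Claim 1.} \textit{Through a general point $(z,\gamma)$ passes exactly one irreducible component of the fibre of $\mu$. Its closure is $\mathbf Hz\times\{\gamma\}$ for a connected algebraic subgroup $\mathbf H$ of dimension $h$.}

The form $\gamma(dz\,z^{-1})$ vanishes on $\mathcal L$. Hence each tangent space $T\mathcal L$ is Lagrangian for its differential, the symplectic form
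\begin{equation}\label{eq:sympl}
\bigl((u,\xi),(v,\eta)\bigr)\longmapsto\xi(v)-\eta(u)+\gamma([u,v]).
\end{equation}
The kernel of $d\mu$ consists of the vectors $(u,0)\in T\mathcal L$ with $\gamma([u,\fg])=0$. By \eqref{eq:sympl}, these $u$ form the space
\[
\fh=\{u\in\fg:\ \gamma([u,\fg])=0,\ \eta(u)=0\text{ for all }(v,\eta)\in T\mathcal L\}.
\]
By generic smoothness, there is a dense open subset of $\mathcal L$ on which the fibres of $\mu$ are smooth with tangent space $\fh$, and on which the vectors $\eta$ above fill the tangent space at $\gamma$ to the image of $\mathcal L$ in $\fg^*$. There $\fh$ depends only on $\gamma$. If $F$ is the closure of a component of a fibre in this open set, then the right-invariant vector fields from $\fh$ are tangent to $F$. So the stabiliser of $F$ under left translation has dimension at least $\dim F$, and $F$ is a coset of its identity component.

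\medskip
\textbf{Claim 2.} \textit{We have $n-h\leq2(n-a)+2(n-b)$. If $G$ is commutative, then $h\geq a+b-s$.}

For $(u,\xi)\in T\mathcal L$ and $v\in T_z$ put $\omega(u,v)=\xi(v)$. Since $(0,\xi)\in T\mathcal L$ exactly when $\xi(T_z)=0$, this is a well-defined bilinear form on $T_z$, and $(u,0)\in T\mathcal L$ exactly when $u$ is in its left kernel.

Write $z=xy$ with $x,y$ smooth points of $X,Y$. Let $\fa,\fb\subset T_z$ be the tangent spaces of $Xy$ and $xY$. The space $\fa$ does not depend on $y$, so $\gamma(\fa)=0$ along every curve in $\mathcal L$ lying over $xY$. Hence $\omega(\fb,\fa)=0$, and $\omega$ has rank $r\leq2s-a-b$. In the commutative case $h=s-r\geq a+b-s$.

In general, the two kernels of $\omega$ meet in dimension at least $s-2r$. A vector $u$ in both satisfies $\gamma([u,T_z])=0$ by \eqref{eq:sympl}, so $n-s$ further linear conditions place it in $\fh$. Thus $h\geq2s-2r-n\geq2a+2b-3n$, which proves the claim.

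\medskip
By the Lefschetz principle, both claims hold over every algebraically closed field of characteristic $0$. The usual ultraproduct argument (see \cite[App.\ A]{BGT}) transfers them to characteristic greater than a constant depending on $M$. It also bounds, in terms of $M$, the complexity of all the varieties involved, including the exceptional set in Claim 1. We now count points using the Lang--Weil estimates \cite{LW}, taking $C$ large.

Outside a proper subvariety of $X\times Y$, which has $O(q^{a+b-1})$ rational points, the fibres of the product map have dimension $a+b-s$. Therefore
\begin{equation}\label{eq:AB}
\abs{AB}\gg\alpha q^s .
\end{equation}
It follows that $\gg\alpha q^n$ non-exceptional points of $\mathcal L(\FF_q)$ lie over $AB$. The map $\mu$ takes $O(q^{n-h})$ values on them, and each fibre has $O(1)$ components. So one coset $\mathbf Hz\times\{\gamma\}$ contains $\gg\alpha q^h$ of these points. By the uniqueness in Claim 1 it is invariant under Frobenius, so $\mathbf H$ is defined over $\FF_q$. The group $H=\mathbf H(\FF_q)$ has $\asymp q^h$ elements, and the theorem follows from Claim 2 and \eqref{eq:AB}.
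\end{proof}

\begin{thebibliography}{GGMT25}

\bibitem[AFZ19]{AFZ} N.\ Alon, J.\ Fox and Y.\ Zhao, \emph{Efficient arithmetic regularity and removal lemmas for induced bipartite patterns}, Discrete Anal.\ 2019.

\bibitem[BG13]{BaakeGrimm} M.\ Baake and U.\ Grimm, \emph{Aperiodic order, Vol.\ 1}, Cambridge Univ.\ Press, 2013.

\bibitem[BCR98]{BCR} J.\ Bochnak, M.\ Coste and M.-F.\ Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[BGT11]{BGT} E.\ Breuillard, B.\ Green and T.\ Tao, \emph{Approximate subgroups of linear groups}, Geom.\ Funct.\ Anal.\ 21 (2011).

\bibitem[CK52]{CK} S.-S.\ Chern and N.\ H.\ Kuiper, \emph{Some theorems on the isometric imbedding of compact Riemann manifolds in Euclidean space}, Ann.\ of Math.\ 56 (1952).

\bibitem[CC02]{CC} L.\ Chiantini and C.\ Ciliberto, \emph{Weakly defective varieties}, Trans.\ Amer.\ Math.\ Soc.\ 354 (2002).

\bibitem[CM23]{CM} A.\ Cohen and G.\ Moshkovitz, \emph{Partition and analytic rank are equivalent over large fields}, Duke Math.\ J.\ 172 (2023).

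\bibitem[vdD98]{Dries} L.\ van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge Univ.\ Press, 1998.

\bibitem[Fei26]{Fei} Y.\ Fei, \emph{Improved almost-periodicity bounds and the Bogolyubov--Ruzsa lemma}, arXiv:2611.38354.

\bibitem[GGMT25]{GGMT} W.\ T.\ Gowers, B.\ Green, F.\ Manners and T.\ Tao, \emph{On a conjecture of Marton}, Ann.\ of Math.\ 201 (2025).

\bibitem[Gre66]{Greenberg} M.\ J.\ Greenberg, \emph{Rational points in Henselian discrete valuation rings}, Publ.\ Math.\ IH\'ES 31 (1966).

\bibitem[HKL26]{HKL} K.\ Hosseini, Z.\ Kelley and S.\ Lovett, \emph{Improvements and barriers on the Bogolyubov--Ruzsa theorem}, arXiv:2612.03344.

\bibitem[KR18]{KatzRogers} N.\ H.\ Katz and K.\ M.\ Rogers, \emph{On the polynomial Wolff axioms}, Geom.\ Funct.\ Anal.\ 28 (2018).

\bibitem[Kon21]{Konieczny} J.\ Konieczny, \emph{Characterisation of Meyer sets via the Freiman--Ruzsa theorem}, arXiv:2103.02289.

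\bibitem[Lag96]{Lagarias} J.\ C.\ Lagarias, \emph{Meyer's concept of quasicrystal and quasiregular sets}, Comm.\ Math.\ Phys.\ 179 (1996).

\bibitem[LW54]{LW} S.\ Lang and A.\ Weil, \emph{Number of points of varieties in finite fields}, Amer.\ J.\ Math.\ 76 (1954).

\bibitem[LR17]{LovettRegev} S.\ Lovett and O.\ Regev, \emph{A counterexample to a strong variant of the polynomial Freiman--Ruzsa conjecture in Euclidean space}, Discrete Anal.\ 2017.

\bibitem[Mey72]{Meyer} Y.\ Meyer, \emph{Algebraic numbers and harmonic analysis}, North-Holland, 1972.

\bibitem[Pet12]{Petridis} G.\ Petridis, \emph{New proofs of Pl\"unnecke-type estimates for product sets in groups}, Combinatorica 32 (2012).

\bibitem[Rag25]{Raghavan} R.\ Raghavan, \emph{Improved bounds for the Freiman--Ruzsa theorem}, arXiv:2512.11217.

\bibitem[San12]{Sanders} T.\ Sanders, \emph{On the Bogolyubov--Ruzsa lemma}, Anal.\ PDE 5 (2012).

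\bibitem[Sis21]{Sisask} O.\ Sisask, \emph{Convolutions of sets with bounded VC-dimension are uniformly continuous}, Discrete Anal.\ 2021.

\bibitem[Tal95]{Talagrand} M.\ Talagrand, \emph{Are all sets of positive measure essentially convex?}, in: Geometric aspects of functional analysis, Birkh\"auser, 1995.

\bibitem[TV06]{TaoVu} T.\ Tao and V.\ Vu, \emph{Additive combinatorics}, Cambridge Univ.\ Press, 2006.

\bibitem[Zak93]{Zak} F.\ L.\ Zak, \emph{Tangents and secants of algebraic varieties}, Amer.\ Math.\ Soc., 1993.

\end{thebibliography}

\end{document}
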